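\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\He}{\mathscr{H}}
\newcommand{\nsH}{\check{\mathscr{H}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tsr}{\otimes}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\reg}{reg}

\title[Canonical bases and varieties of minimal degree]{Kronecker products, canonical bases,\\ and varieties of minimal degree}
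\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mulmuley and Sohoni proposed to find a positive formula for Kronecker coefficients by constructing canonical bases for the nonstandard Hecke algebras. We prove that there are no such bases that behave under specialization and restriction as Kazhdan--Lusztig bases do. The obstruction is combinatorial: Kronecker products of shapes with at most $a$ and at most $b$ rows admit a descent rule compatible with restriction to Young subgroups if and only if $\min(a,b)\le 2$, even when the rule may be random. We give explicit local rules for two-row shapes and for hooks. For an irreducible representation $X$ of any connected reductive group $G$, we show that the tensor powers of $X$ have bases of $W$-graph type compatible with a nonzero proper submodule of $S^2X$ exactly when $G$ preserves a quadric, a rational normal scroll, or a Veronese surface.
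\end{abstract}

\maketitle

\section{Introduction}

Write $M_\lambda$ for the Specht module of the symmetric group $\Sg_r$ indexed by $\lambda$, and $g_{\lambda\mu\nu}$ for the multiplicity of $M_\nu$ in $M_\lambda\tsr M_\mu$. The Kronecker problem asks for a positive combinatorial formula for these numbers. With two of the shapes arbitrary, it has been solved when the third is a hook, by Blasiak \cite{BHook}, and when the third has two rows, by Lauda and Panova \cite{LP}. Pak and Slonim \cite{PS} found a $\#P$ formula valid for almost all triples, and Guo, Kang, and Xiong \cite{GKX} describe all the coefficients through a recursive cancellation. Still missing is a structure that explains Kronecker products in the way that insertion, crystals, and Kazhdan--Lusztig cells explain the Littlewood--Richardson rule.

The most developed plan for finding one comes from geometric complexity theory \cite{GCT4}; we follow the account in \cite{BCheb}. The nonstandard Hecke algebra $\nsH_r$ is a subalgebra of the tensor square of the Hecke algebra $\He_r$, and it takes the place of the diagonal copy of $\Sg_r$. The plan has two steps.
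\begin{enumerate}
\item Decompose $M_\lambda\tsr M_\mu$ into irreducible $\nsH_r$-modules.
\item Give each of these a canonical basis, and read off its $\Sg_r$-constituents from the cells of that basis at $u=1$, where $u$ is the Hecke parameter.
\end{enumerate}
A version of this plan succeeds when $\lambda$ and $\mu$ both have two rows \cite{GCT4}, and there is a parallel proposal for plethysm \cite{GCT7}. Crystal structures for Kronecker products have also been sought directly \cite{HW}.

In this paper we show that step (2) cannot be carried out with bases that behave like Kazhdan--Lusztig bases. The word canonical is not defined in \cite{BCheb}, so we isolate two properties of the Kazhdan--Lusztig bases of Specht modules. At $u=1$ the basis elements have descent sets, and on restriction to a parabolic subalgebra the basis breaks into copies of the bases of smaller rank. No family of bases for the irreducible $\nsH_r$-modules has both properties, even if finitely many ranks are ignored (Theorem \ref{t nonstandard}). We assume nothing about positivity, bar-invariance, or efficient computation.

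The reason has little to do with Hecke algebras. Restriction to Young subgroups commutes with tensor products, and we ask for a combinatorial model of Kronecker products that reflects this. We call such a model a coherent rule. It may use any objects whatever, and it need only produce descent sets, that is, an expansion in fundamental quasisymmetric functions. Our main result (Theorem \ref{t main}) is that for shapes with at most $a$ and at most $b$ rows,
\begin{equation}\label{e dichotomy}
\text{a coherent rule exists}\iff \min(a,b)\le 2 .
\end{equation}
There is also a coherent rule when one factor is a hook. Thus coherent rules exist for both of the solved families above, and cease to exist once both factors contain $(3,3,2)$. The same argument applies to the plethysms $s_\nu[s_2]$.

The boundary in \eqref{e dichotomy} has a geometric meaning: the Segre variety $\PP^{a-1}\times\PP^{b-1}$ has minimal degree exactly when $\min(a,b)\le2$. For an arbitrary irreducible representation of a connected reductive group, we show that the analogous question about bases of tensor powers is governed by the del Pezzo--Bertini classification of varieties of minimal degree (Theorem \ref{t minimal degree}).

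Labeling chains by descents to obtain quasisymmetric expansions is a standard method \cite{Gessel,BMSW}, and it is the starting point of dual equivalence \cite{Assaf}. Known negative results about Kronecker coefficients concern the numbers themselves, such as the failure of saturation \cite{BOR} and the NP-hardness of positivity \cite{IMW}. Ours concern structure. They do not settle the Kronecker problem, and they do not show that $g_{\lambda\mu\nu}$ lies outside $\#P$. They show that a solution cannot be compatible with restriction in the way the classical rules are.

The paper is arranged as follows. Section \ref{s coherent} defines coherent rules and constructs them for two-row shapes and hooks. Section \ref{s obstruction} proves \eqref{e dichotomy}. Section \ref{s nonstandard} applies the obstruction to nonstandard Hecke algebras, and Section \ref{s reductive} treats reductive groups.

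\section{Coherent rules}\label{s coherent}

We first record the numerical data of restriction in a branching system and say what it means to model these data combinatorially. We then give two such models, in which a descent is decided by looking at two consecutive boxes.

\subsection{}
We use the usual notation $s_{\lambda/\alpha}$, $h_k$, $e_k$, $\omega$, $\langle\,,\rangle$ for symmetric functions. The Frobenius characteristic is $\ch$, the Kronecker product is $*$, and $\Delta$ is the coproduct corresponding to restriction to Young subgroups. Put $[k]=\{1,\dots,k\}$. For $D\subseteq[k-1]$, let $F_D$ be the fundamental quasisymmetric function of degree $k$. If $f=\sum_D c_DF_D$ is symmetric and $\gamma$ is a composition of $k$ with set of partial sums $\Sigma(\gamma)\subseteq [k-1]$, then
\begin{equation}\label{e F expansion}
\langle f,h_\gamma\rangle=\sum_{D\subseteq\Sigma(\gamma)}c_D ,
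\end{equation}
and these equations determine the $c_D$. In particular $c_\emptyset=\langle f,h_k\rangle$ and $c_{[k-1]}=\langle f,e_k\rangle$.

\begin{definition}
A \emph{branching system} is a graded poset with least element $o$ and finitely many elements of each rank, together with Schur positive symmetric functions $\Phi_{xy}$ of degree $|y|-|x|$, where $|x|$ is the rank of $x$. We require that $\Phi_{xx}=1$, that $\Phi_{xy}\ne0$ exactly when $x\le y$, and that
\begin{equation}\label{e coproduct}
\Delta\Phi_{xz}=\sum_y\Phi_{xy}\tsr\Phi_{yz}.
\end{equation}
We write $h(x,y)=\langle\Phi_{xy},h_k\rangle$ and $e(x,y)=\langle\Phi_{xy},e_k\rangle$, where $k=|y|-|x|$.
\end{definition}

Young's lattice, with $\Phi_{\alpha\lambda}=s_{\lambda/\alpha}$, is a branching system. The \emph{Kronecker system} consists of the pairs $(\lambda,\mu)$ of partitions of equal size, ordered by containment, with
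\[
\Phi_{(\alpha,\beta),(\lambda,\mu)}=s_{\lambda/\alpha}*s_{\mu/\beta}.
\]
Here \eqref{e coproduct} says that restriction commutes with tensor products. For $x=(\alpha,\beta)$ and $y=(\lambda,\mu)$ we have
\begin{equation}\label{e h and e}
h(x,y)=\langle s_{\lambda/\alpha},s_{\mu/\beta}\rangle,\qquad
e(x,y)=\langle s_{\lambda/\alpha},\omega s_{\mu/\beta}\rangle .
\end{equation}

For a set $D$ of positive integers, put $D-j=\{i-j: i\in D,\ i>j\}$.

\begin{definition}\label{d coherent}
A \emph{coherent rule} for a branching system consists of disjoint finite sets $\B_x$, one for each vertex $x$, with the following data. An element $b\in\B_x$ of rank $r=|x|$ has a real weight $w(b)>0$, a descent set $D(b)\subseteq[r-1]$, and, if $r>0$, a parent of rank $r-1$. The set $\B_o$ has one element, of weight $1$. Writing $b|_j$ for the ancestor of $b$ of rank $j$, we require:
\begin{itemize}
\item[(C1)] $D(b|_j)=D(b)\cap[j-1]$;
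\item[(C2)] for every $a\in\B_x$ of rank $j$ and every vertex $y$ of rank at least $j$,
\[
\sum_{b\in\B_y,\ b|_j=a}w(b)\,F_{D(b)-j}=w(a)\,\Phi_{xy}.
\]
\end{itemize}
\end{definition}

The case $j=0$ of (C2) says that the rule computes $\Phi_{oy}$. The other cases say that it computes the multiplicity spaces for restriction as well. The combinatorial case is $w\equiv1$; general weights allow for randomized rules. A coherent rule restricts to every order ideal.

\begin{example}\label{ex RSK}
Standard tableaux, with their usual descent sets, form a coherent rule for Young's lattice.

An analogue of Schensted insertion for Kronecker products would assign a standard tableau $U(S,T)$ to each pair of standard tableaux of the same size, and would commute with deleting the largest entry. To model restriction, it should have the following property. Fix the entries $1,\dots,j$ of $S$ and $T$, of shapes $\alpha$ and $\beta$, and let $(S,T)$ run over the extensions to shapes $(\lambda,\mu)$. Then the entries of $U(S,T)$ greater than $j$ should rectify to each standard tableau of shape $\nu$ exactly $\langle s_{\lambda/\alpha}*s_{\mu/\beta},s_\nu\rangle$ times. Rectification preserves descents, so the descent sets of the $U(S,T)$ would form a coherent rule for the Kronecker system.
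\end{example}

\subsection{}
The next lemma is the usual way of passing from Pieri rules to quasisymmetric expansions; compare \cite{BMSW}. A \emph{path} is a saturated chain.

\begin{lemma}\label{l local}
Suppose that each path of length two is declared to be an ascent or a descent, and that for all $x,y$ there are exactly $h(x,y)$ paths from $x$ to $y$ without descents. Then the paths starting at $o$, with weight $1$, form a coherent rule.
\end{lemma}

\begin{proof}
The parent of a path is obtained by deleting its last step, so (C1) holds. A path from $x$ to $y$ has its descent set inside $\Sigma(\gamma)$ exactly when it is a concatenation of descent-free paths of lengths $\gamma_1,\gamma_2,\dots$. By hypothesis and \eqref{e coproduct}, there are $\langle\Phi_{xy},h_\gamma\rangle$ such paths. Now (C2) follows from \eqref{e F expansion}.
\end{proof}

In the Kronecker system, a path from $(\alpha,\beta)$ to $(\lambda,\mu)$ is a pair $(S,T)$ of standard tableaux of shapes $\lambda/\alpha$ and $\mu/\beta$. Let $i_k$ and $c_k$ be the indices of the rows that contain $k$ in $S$ and in $T$, counted from the top.

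\begin{proposition}\label{p two rows}
The pairs $(\lambda,\mu)$ in which $\lambda$ has at most two rows have a coherent rule. It is obtained by declaring $k$ to be an ascent of $(S,T)$ exactly when one of the following holds:
\begin{itemize}
\item[(i)] $c_{k+1}<c_k$;
\item[(ii)] $c_{k+1}=c_k$ and $i_{k+1}\le i_k$;
\item[(iii)] $k+1$ is directly below $k$ in $T$, and $(i_k,i_{k+1})=(1,2)$.
\end{itemize}
\end{proposition}

\begin{proof}
We verify the hypothesis of Lemma \ref{l local}. Put $\theta=\mu/\beta$ and suppose that $(S,T)$ has no descents. In cases (i) and (ii) the entry $k+1$ of $T$ is in a column strictly to the right of $k$, and case (iii) cannot occur twice in succession. So the columns of $\theta$ have at most two cells, and $T$ fills them in order from left to right. If $\theta$ has a longer column, there are no such pairs, and $\langle s_{\lambda/\alpha},s_\theta\rangle=0$ as well.

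Otherwise, divide $\theta$ from left to right into its two-cell columns and its maximal runs of one-cell columns lying in a common row. Say there are $d$ of the former, and the runs have lengths $p_1,p_2,\dots$. In a semistandard filling with $1$ and $2$, the two-cell columns are forced and impose no condition on the runs. Hence
\begin{equation}\label{e two variables}
s_\theta(x_1,x_2)=(x_1x_2)^d\prod_t h_{p_t}(x_1,x_2).
\end{equation}

When $T$ passes from one piece to the next, its row index strictly decreases, so (i) holds. The pair $(S,T)$ is therefore descent-free exactly when the word $i_1i_2\cdots$ reads $12$ on each two-cell column and weakly decreases on each run. A piece of the first kind adds one box to each row of the shape of $S$, which is always possible. A run of length $p$ adds an arbitrary horizontal strip of size $p$ within the first two rows. By Pieri's rule and \eqref{e two variables}, the number of choices of $S$ is the coefficient of $s_\lambda$ in $s_\alpha s_\theta$. This is $\langle s_{\lambda/\alpha},s_\theta\rangle$, as required by \eqref{e h and e}.
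\end{proof}

When $\lambda$ is a hook, give $k$ the letter $L$ if it lies in the first column of $\lambda$, and the letter $A$ otherwise. Call $k$ \emph{leftmost} if it lies in the first column of $\mu$.

\begin{proposition}\label{p hooks}
The pairs $(\lambda,\mu)$ in which $\lambda$ is a hook have a coherent rule. It is obtained by declaring $k$ to be an ascent exactly when the letters of $k,k+1$ are
\begin{itemize}
\item[(i)] $AA$, with $c_{k+1}\le c_k$;
\item[(ii)] $LL$, with $c_{k+1}>c_k$;
\item[(iii)] $LA$, with $k$ and $k+1$ not both leftmost; or
\item[(iv)] $AL$, with $k$ and $k+1$ both leftmost.
\end{itemize}
\end{proposition}

\begin{proof}
Let $(S,T)$ be descent-free. If there are no leftmost entries, its word has the form $L^qA^p$. Otherwise, note that a leftmost entry of $T$ is lower than all smaller entries, and that the entry after it is either leftmost or not lower. It follows from (i)--(iv) that the leftmost entries are consecutive, that all earlier letters are $L$, and that all later letters are $A$. The $t$ leftmost entries read $L^t$ or $AL^{t-1}$.

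Suppose $\alpha\ne\emptyset$. Then $s_{\lambda/\alpha}=e_qh_p$ for some $p,q$, and $S$ is an arbitrary word with $q$ letters $L$ and $p$ letters $A$. Replace $AL^{t-1}$ by $L^{t-1}A$ on the leftmost entries, keeping $T$ fixed. This is a bijection from the descent-free pairs to the pairs with word $L^qA^p$ in which $T$ fills a vertical strip of size $q$ downward and then a horizontal strip of size $p$ rightward. There are $\langle e_qh_p,s_{\mu/\beta}\rangle$ of these.

Suppose $\alpha=\beta=\emptyset$. Then $1$ is leftmost and has letter $L$, so both tableaux fill the first column and then the first row. There is one such pair if $\lambda=\mu$ and none otherwise. In both cases Lemma \ref{l local} applies.
\end{proof}

\begin{example}
Write a tableau as its sequence of row indices, and let $\lambda=\mu=(2,1)$. Both rules give the pairs $(121,121)$, $(112,121)$, $(112,112)$, $(121,112)$ the descent sets $\emptyset$, $\{1\}$, $\{2\}$, $\{1,2\}$. This agrees with $s_{21}*s_{21}=s_3+s_{21}+s_{111}$.
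\end{example}

\section{The obstruction}\label{s obstruction}

A rule has to decide which object of shape $(21,21)$ accounts for the trivial representation, and its parent has shape $(2,2)$ or $(11,11)$. We show that the pair $(33,33)$ forces one choice and the pair $(222,222)$ forces the other.

\subsection{}
The forcing uses only multiplicities of trivial and sign representations.

\begin{lemma}\label{l forcing}
Let $x_1<x_2<x_3<z$ be vertices of a branching system, with $|x_i|=i$. Suppose that
\begin{itemize}
\item[(a)] $x_1$ is the only vertex of rank $1$;
\item[(b)] $x_3$ is the only vertex $y$ of rank $3$ with $x_2\le y\le z$ and $h(o,y)\ne0$;
\item[(c)] $e(x_1,z)=0$ and $h(o,x_2)=e(x_2,z)=e(x_3,z)=1$.
\end{itemize}
Then in any coherent rule, the descent-free elements of $\B_{x_3}$ with parent in $\B_{x_2}$ have total weight at least $1$.
\end{lemma}

\begin{proof}
Put $r=|z|$ and
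\[
Z=\{b\in\B_z:\ b|_2\in\B_{x_2},\ 1\notin D(b),\ \{3,\dots,r-1\}\subseteq D(b)\}.
\]
By (C1), and (C2) for $j=0$ and $j=2$, the total weight of $Z$ is $h(o,x_2)e(x_2,z)=1$.

Since $e(x_1,z)=0$, condition (C2) for $j=1$ shows that no element of $\B_z$ has all of $2,\dots,r-1$ as descents. So for $b\in Z$ we have $2\notin D(b)$, and $b|_3$ is descent-free. By (C2), the vertex $y$ of $b|_3$ satisfies $x_2\le y\le z$ and $h(o,y)\neq0$. Hence $y=x_3$.

Finally, by (C2) for $j=3$, the elements of $Z$ above a given $a\in\B_{x_3}$ have total weight at most $w(a)e(x_3,z)=w(a)$. Summing over the elements $a$ that occur gives the claim.
\end{proof}

Let $\T$ be the order ideal of the Kronecker system generated by the two vertices $(33,33)$ and $(222,222)$.

\begin{theorem}\label{t main}
The branching system $\T$ has no coherent rule. Consequently:
\begin{itemize}
\item[(i)] the pairs of partitions with at most $a$ and at most $b$ rows have a coherent rule if and only if $\min(a,b)\le2$;
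\item[(ii)] if $\lambda$ and $\mu$ both contain $(3,3,2)$, then the order ideal generated by $(\lambda,\mu)$ has no coherent rule.
\end{itemize}
\end{theorem}

\begin{proof}
Rotating skew diagrams by a half turn gives
\begin{alignat*}{3}
s_{33/1}&=s_{32},&\qquad s_{33/11}&=s_{22},&\qquad s_{33/21}&=s_{21},\\
s_{222/1}&=s_{221},& s_{222/2}&=s_{22},& s_{222/21}&=s_{21}.
\end{alignat*}
The shapes $22$ and $21$ are self-conjugate, while $32$ and $221$ are not. Also, $h(o,(\lambda,\mu))$ is $1$ if $\lambda=\mu$ and $0$ otherwise. By \eqref{e h and e}, Lemma \ref{l forcing} applies with $x_1=(1,1)$, $x_3=(21,21)$, and either of the choices
\[
x_2=(11,11),\ z=(33,33)\qquad\text{or}\qquad x_2=(2,2),\ z=(222,222).
\]
So the descent-free elements of $\B_{x_3}$ have total weight at least $2$. By (C2) their total weight is $h(o,x_3)=1$, a contradiction.

The order ideal in (ii) contains $\T$, and so does the one in (i) when $a,b\ge3$. The rest of (i) is Proposition \ref{p two rows}.
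\end{proof}

\begin{corollary}
There is no insertion map for Kronecker products as in Example \ref{ex RSK}, deterministic or random. There is no way to declare descents on two consecutive steps of a pair of tableaux that gives the fundamental expansion of every $s_{\lambda/\alpha}*s_{\mu/\beta}$.
\end{corollary}

\begin{remark}
Conjugating $\lambda$ and complementing descent sets turns one coherent rule into another. A partition that does not contain $(3,3,2)$ has, up to conjugation, the form $(a,b,1^c)$. Propositions \ref{p two rows} and \ref{p hooks} cover $c=0$ and $b\le1$. We do not know whether coherent rules exist for all shapes $(a,b,1^c)$.
\end{remark}

\subsection{}
The tensor powers of $S^2V$, for $\dim V$ large, give another branching system. Its vertices of rank $r$ are the partitions $\lambda$ with $\langle s_\lambda,h_2^r\rangle\ne0$, and
\[
\langle\Phi_{\alpha\lambda},f\rangle=\langle s_{\lambda/\alpha},f[h_2]\rangle .
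\]
The Schur coefficients of $\Phi_{\emptyset\lambda}$ are the multiplicities of $s_\lambda$ in the plethysms $s_\nu[s_2]$.

\begin{theorem}\label{t plethysm}
This branching system has no coherent rule, even on the partitions with at most four rows.
\end{theorem}

\begin{proof}
By Littlewood's formulas \cite[Ch.~I]{Macdonald}, $h_k[h_2]$ is the sum of the $s_\lambda$ of degree $2k$ with even parts, and $e_k[h_2]$ is the sum of those with Frobenius symbol of the form $(a_1+1,a_2+1,\dots\,|\,a_1,a_2,\dots)$. We have
\begin{alignat*}{3}
s_{55/2}&=s_{53},&\qquad s_{55/22}&=s_{33},&\qquad s_{55/42}&=s_{31},\\
s_{4444/2}&=s_{4442},& s_{4444/4}&=s_{444},& s_{4444/42}&=s_{442}.
\end{alignat*}
The shapes $33$, $31$, $444$, $442$ have Frobenius symbols of that form, while $53$ and $4442$ do not. So Lemma \ref{l forcing} applies with $x_1=2$, $x_3=42$, and $(x_2,z)$ equal to either $(22,55)$ or $(4,4444)$. This contradicts $h(\emptyset,42)=1$.
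\end{proof}

\section{Canonical bases for nonstandard Hecke algebras}\label{s nonstandard}

Here we state the two properties we ask of a family of canonical bases, and show that a family with these properties would give a coherent rule for $\T$. The argument takes place among large shapes, where tensor products of Specht modules are irreducible for $\nsH_r$.

\subsection{}
Let $B$ be a basis of a module. A submodule is \emph{based} if it is spanned by a subset of $B$. A quotient of two based submodules is a \emph{based subquotient}, and it inherits a basis.

\begin{definition}
A basis $B$ of an $\Sg_r$-module in characteristic zero is a \emph{descent basis} if the $(-1)$-eigenspace of each simple reflection $s_i$ is spanned by a subset of $B$. It is a \emph{cellwise descent basis} if the module has a filtration by based submodules whose successive quotients inherit descent bases.
\end{definition}

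The basis of any $W$-graph \cite{KL} specializes to a descent basis. So a basis whose cells are Kazhdan--Lusztig cell modules is a cellwise descent basis. The opposite sign convention corresponds to passing to dual bases.

For $b\in B$, let $\phi_b(x)$ be the coefficient of $b$ in $xb$. This function does not change on passing to a based subquotient containing $b$, or on rescaling the basis. Put $D(b)=\{i:\phi_b(s_i)=-1\}$.

\begin{lemma}\label{l descent basis}
If $B$ is a cellwise descent basis of $M$, then $\ch M=\sum_{b\in B}F_{D(b)}$. Every based subquotient of the restriction of $M$ to the subgroup generated by $s_{j+1},\dots,s_{r-1}$ again has a cellwise descent basis.
\end{lemma}

\begin{proof}
By additivity, we may assume for the first claim that $B$ is a descent basis. Let $N_i$ be the $(-1)$-eigenspace of $s_i$. Since $s_i$ acts trivially on $M/N_i$, we have $i\in D(b)$ exactly when $b\in N_i$. The number of $b$ with $D(b)\subseteq\Sigma(\gamma)$ is therefore the dimension of $M/\sum_{i\notin\Sigma(\gamma)}N_i$. This is the space of coinvariants of a Young subgroup, and has dimension $\langle\ch M,h_\gamma\rangle$. Now use \eqref{e F expansion}. For the second claim, intersect the filtration with the subquotient and use that taking eigenspaces of an involution is exact.
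\end{proof}

\subsection{}
Let $K=\QQ(u)$ and $[2]_u=u+u^{-1}$. From now on $\He_r$ is the Hecke algebra of $\Sg_r$ over $K$, and $M_\lambda$ also denotes its Specht module. Its Kazhdan--Lusztig generators $C'_i$ satisfy
\begin{equation}\label{e Hecke}
C_i'^2=[2]_uC_i',\qquad C'_1C'_2C'_1-C'_1=C'_2C'_1C'_2-C'_2 .
\end{equation}
The element $\sigma_i=2C'_i/[2]_u-1$ is an involution that specializes to $s_i$ at $u=1$. The \emph{nonstandard Hecke algebra} $\nsH_r$ is the $K$-subalgebra of $\He_r\tsr\He_r$ generated by the elements $\check s_i=\sigma_i\tsr\sigma_i$. The generators used in \cite{BCheb} are $\mathcal P_i=[2]_u^2(1+\check s_i)/2$.

\begin{definition}\label{d KL system}
A \emph{Kazhdan--Lusztig system} in ranks at least $r_0$ is a choice of basis $B_M$ for one module $M$ in each isomorphism class of irreducible $\nsH_r$-modules, for all $r\ge r_0$, with the following properties.
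\begin{itemize}
\item[(KL1)] The matrices of the $\check s_i$ in the basis $B_M$ are regular at $u=1$, where they define an $\Sg_r$-module with a cellwise descent basis.
\item[(KL2)] For $r_0\le j\le r$, the restriction of $M$ to $\nsH_j\tsr\nsH_{r-j}$ has a filtration by based submodules in which each successive quotient is isomorphic to a module $M'\boxtimes N$ with $M'$ irreducible. The isomorphism takes the inherited basis, up to scalars, to the product of $B_{M'}$ with some basis of $N$.
\end{itemize}
\end{definition}

With $\He_r$ and $\sigma_i$ in place of $\nsH_r$ and $\check s_i$, the Kazhdan--Lusztig bases of Specht modules have both properties. Indeed, the restriction of a cell is a union of cells \cite{BV}, and cells of the same shape have isomorphic $W$-graphs \cite{KL}.

We need certain tensor products to be irreducible. For two-row shapes this is due to Blasiak \cite{BRep}. For our shapes we deduce it from the following part of Marin's description of the rotation algebra of $\Sg_r$.

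\begin{theorem}[Marin \cite{Marin}]\label{t Marin}
Let $\mathfrak a_r\subseteq\QQ\Sg_r$ be the Lie algebra generated by the commutators $st-ts$ of transpositions. Let $\Lambda$ be a set of partitions of $r$ that contains no hook and is disjoint from the set of its conjugates. Then $\mathfrak a_r$ maps onto $\prod_{\lambda\in\Lambda}\mathfrak{so}(M_\lambda)$.
\end{theorem}

\begin{lemma}\label{l irreducible}
Let $\Lambda=\Lambda_1\sqcup\Lambda_2$ be as in Theorem \ref{t Marin}. Then $\nsH_r$ maps onto
\[
\prod_{\lambda\in\Lambda_1,\ \mu\in\Lambda_2}\End_K(M_\lambda\tsr M_\mu).
\]
\end{lemma}

\begin{proof}
Put $\epsilon=4/[2]_u^2-1$, which vanishes at $u=1$. The braid relation in \eqref{e Hecke} becomes $\sigma_1\sigma_2\sigma_1-\sigma_2\sigma_1\sigma_2=\epsilon(\sigma_1-\sigma_2)$. Multiplying on the right by $\sigma_2\sigma_1\sigma_2$ gives
\[
(\sigma_1\sigma_2)^3=1+\epsilon y,\qquad y=(\sigma_1\sigma_2)^2-\sigma_1\sigma_2 .
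\]
The element $y$ specializes to $s_2s_1-s_1s_2$, and $\nsH_r$ contains
\[
\epsilon^{-1}\big((\check s_1\check s_2)^3-1\big)=y\tsr1+1\tsr y+\epsilon\,y\tsr y .
\]

Let $\mathcal A$ be the ring of elements of $\nsH_r$ whose coordinates in the standard basis of $\He_r\tsr\He_r$ are regular at $u=1$. Its image in $\QQ\Sg_r\tsr\QQ\Sg_r$ contains all $w\tsr w$, and it contains $x\tsr1+1\tsr x$ for $x=s_2s_1-s_1s_2$. Taking conjugates and brackets, we see that it contains $x\tsr1+1\tsr x$ for every $x\in\mathfrak a_r$.

By Theorem \ref{t Marin}, the specialized modules $M_\lambda\tsr M_\mu$ are outer tensor products of vector representations of distinct orthogonal Lie algebras. They are thus absolutely irreducible and pairwise nonisomorphic. So $\mathcal A$ maps onto the product of their endomorphism algebras, and Nakayama's lemma gives the result.
\end{proof}

\subsection{}
We can now rule out Kazhdan--Lusztig systems.

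\begin{theorem}\label{t nonstandard}
For every $r_0$, the nonstandard Hecke algebras have no Kazhdan--Lusztig system in ranks at least $r_0$.
\end{theorem}

\begin{proof}
Suppose that there is one. Choose $m\ge\max(8,r_0)$, and put $\alpha=(3m,m)$ and $\beta=(2m,2m)$. Write $\alpha\cup\theta$ for the partition obtained by placing the rows of $\theta$ below those of $\alpha$. Let $\Lambda_1$ be the set of partitions of size at least $4m$ contained in $\alpha\cup33$ or in $\alpha\cup222$, and define $\Lambda_2$ in the same way from $\beta$.

All these partitions have at most five rows, first row of length at least $10$, and second row of length at least $2$. First rows are longer than $2m$ in $\Lambda_1$ and at most $2m$ in $\Lambda_2$. So Lemma \ref{l irreducible} applies in each rank. In particular, for $\lambda\in\Lambda_1$ and $\mu\in\Lambda_2$ of size $r$, the module $M_\lambda\tsr M_\mu$ is irreducible and has a chosen basis $B_{\lambda\mu}$. The lemma also shows that, in a given rank, the functions $\phi_b$ attached to the elements of all these bases are distinct.

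For $4m\le j\le r$, the restriction of $M_\lambda\tsr M_\mu$ to $\nsH_j\tsr\nsH_{r-j}$ is
\begin{equation}\label{e restriction}
\bigoplus_{\rho,\tau\vdash j}(M_\rho\tsr M_\tau)\boxtimes(M_{\lambda/\rho}\tsr M_{\mu/\tau}),
\end{equation}
where $M_{\lambda/\rho}=\Hom_{\He_j}(M_\rho,M_\lambda)$. Only $\rho\in\Lambda_1$ and $\tau\in\Lambda_2$ occur. By (KL2), each $b\in B_{\lambda\mu}$ corresponds in some quotient to a multiple of $a\tsr c$, with $a$ in one of the bases $B_{\rho\tau}$. Put $b|_j=a$. This is the unique element such that $\phi_a$ is the restriction of $\phi_b$ to $\nsH_j$. It follows that $(b|_k)|_j=b|_j$ for $j\le k$. It also follows that the descent sets, computed at $u=1$, satisfy (C1).

Fix $a\in B_{\rho\tau}$. In each quotient $(M_\rho\tsr M_\tau)\boxtimes N$ of the filtration, the elements $b$ with $b|_j=a$ span a based subquotient for $\nsH_{r-j}$ isomorphic to $N$. By (KL1) and Lemma \ref{l descent basis}, the sum of their functions $F_{D(b)-j}$ is the Frobenius characteristic of its specialization. By \eqref{e restriction}, the characters of these modules $N$ add up to the character of $M_{\lambda/\rho}\tsr M_{\mu/\tau}$. Evaluating on words in the $\check s_i$ and setting $u=1$, we obtain
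\begin{equation}\label{e C2}
\sum_{b\in B_{\lambda\mu},\ b|_j=a}F_{D(b)-j}=s_{\lambda/\rho}*s_{\mu/\tau}.
\end{equation}

Now fix $a_0\in B_{\alpha\beta}$. For $(\theta,\eta)\in\T$, let
\[
\B_{(\theta,\eta)}=\{b\in B_{\alpha\cup\theta,\,\beta\cup\eta}:\ b|_{4m}=a_0\},
\]
with weights $1$, descent sets $D(b)-4m$, and parents given by restriction. The skew diagram $(\alpha\cup\theta)/(\alpha\cup\kappa)$ is a translate of $\theta/\kappa$, and likewise for $\beta$. So \eqref{e C2} shows that this is a coherent rule for $\T$, contrary to Theorem \ref{t main}.
\end{proof}

\begin{remark}
We did not assume that the cells at $u=1$ are irreducible, although step (2) needs this. The proof uses shapes with five rows, so it does not conflict with the two-row construction of \cite{GCT4}.
\end{remark}

\section{Generalizations to reductive groups}\label{s reductive}

The pair $(222,222)$ is familiar from commutative algebra. It is the first nonlinear term in Lascoux's resolution \cite{Lascoux} of the ideal of $2\times2$ minors of a generic matrix. In this section we use syzygies to determine, for every irreducible representation of a connected reductive group, whether descent bases of its tensor powers can be compatible with a decomposition of the symmetric square.

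\subsection{}
Let $G$ be a connected reductive group over $\CC$, and let $X$ be an irreducible $G$-module. The group $\Sg_r$ permutes the factors of $X^{\tsr r}$. Decomposing this space under $G\times\Sg_r$ is the Kronecker problem when $X=V\tsr W$, and the plethysm problem when $X$ is a Schur module $S_\pi V$.

Lusztig's canonical basis of $X^{\tsr r}$ is compatible with a filtration of the first two factors whose quotients are isotypic \cite[Ch.~27]{Lusztig}. We ask whether a descent basis can have even a small part of this property.

\begin{definition}
A $G$-submodule $J\subseteq S^2X$ is \emph{admissible} if, for every $r\ge2$, the space $X^{\tsr r}$ has a descent basis that contains a basis of $(\Lambda^2X\oplus J)\tsr X^{\tsr r-2}$.
\end{definition}

\begin{lemma}\label{l linear}
A submodule $J$ is admissible if and only if the ideal $(J)$ of the symmetric algebra $S(X)$ has a linear free resolution.
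\end{lemma}

\begin{proof}
Let $\mathfrak m$ be the ideal generated by $X$. The module $\mathfrak m/(J)$ is quadratic, with generators $X$ and relations $\Lambda^2X\oplus J$. We use Backelin's criterion, in its form for modules \cite[Ch.~2, \S4]{PP}. Over the Koszul algebra $S(X)$, it says that this module has a linear resolution if and only if, for each $r$, the subspaces
\[
(\Lambda^2X\oplus J)\tsr X^{\tsr r-2},\qquad N_i=X^{\tsr i-1}\tsr\Lambda^2X\tsr X^{\tsr r-i-1}\quad(2\le i<r)
\]
generate a distributive lattice. Call the first of these subspaces $N_J$, and define $N_1$ by the same formula as the other $N_i$. The space $N_i$ is the $(-1)$-eigenspace of $s_i$. Finitely many subspaces generate a distributive lattice exactly when some basis contains a basis of each \cite[Ch.~1, \S7]{PP}.

Since $\reg\mathfrak m=1$, the sequence $0\to(J)\to\mathfrak m\to\mathfrak m/(J)\to0$ shows that $\mathfrak m/(J)$ has a linear resolution exactly when $(J)$ does. This proves the forward implication.

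Conversely, suppose that $(J)$ has a linear resolution. We must find a basis adapted to $N_1$ as well. The modules in
\begin{equation}\label{e linear sequence}
0\to(J)\to\mathfrak m^2\to\mathfrak m^2/(J)\to0
\end{equation}
are generated in degree $2$ and have regularity at most $2$. By the same criterion, their quadratic relations give distributive collections $(\bar N_2,\dots,\bar N_{r-1})$ in $N_J/N_1$, in $X^{\tsr r}/N_1$, and in $X^{\tsr r}/N_J$. The quotient of each of these spaces by a sum of some $\bar N_i$ is a graded piece of the corresponding module in \eqref{e linear sequence}, tensored with the same symmetric powers of $X$. These three quotients thus form a short exact sequence.

Choose a basis of $X^{\tsr r}/N_1$ adapted to the $\bar N_i$, and likewise for the other two spaces. By inclusion--exclusion, the number of basis vectors lying in a prescribed set of the $\bar N_i$, and in no others, is additive in this sequence. Hence every intersection of the $\bar N_i$ in $X^{\tsr r}/N_1$ maps onto the corresponding intersection in $X^{\tsr r}/N_J$. Lift each basis vector of $X^{\tsr r}/N_J$ into the intersection of those $\bar N_i$ that contain it, and adjoin the basis of $N_J/N_1$. Counting dimensions shows that this basis of $X^{\tsr r}/N_1$ is adapted to $N_J/N_1$ and to all $\bar N_i$.

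Finally, $N_1,\dots,N_{r-1}$ generate a distributive lattice, because $S(X)$ is Koszul. So we may lift once more in the same way to $X^{\tsr r}$, and adjoin a basis of $N_1$ adapted to the $N_1\cap N_i$. The result is the required descent basis.
\end{proof}

\subsection{}
An irreducible projective variety that lies in no hyperplane has degree at least its codimension plus one, and has \emph{minimal degree} if equality holds. By the theorem of del Pezzo and Bertini \cite{EH}, such a variety of positive codimension is a cone, possibly with empty vertex, over a smooth quadric, a smooth rational normal scroll, or the Veronese surface in $\PP^5$. Here rational normal curves count as scrolls. The ideals of these varieties are generated by quadrics and have linear resolutions \cite{EG}.

\begin{theorem}\label{t minimal degree}
The module $S^2X$ has an admissible submodule other than $0$ and $S^2X$ if and only if the image of $G$ in $GL(X)$ is contained in one of the following groups:
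\begin{itemize}
\item[(a)] the group of similitudes of a nondegenerate quadratic form, where $\dim X\ge3$;
\item[(b)] the image of $GL_2\times GL(W)$, where $X=S^a\CC^2\tsr W$ and $a\dim W\ge2$;
\item[(c)] the image of $GL_3$, where $X=S^2\CC^3$.
\end{itemize}
\end{theorem}

\begin{proof}
In the three cases, $G$ preserves a quadric, a scroll $\PP^1\times\PP^{\dim W-1}$, or a Veronese surface in the projective space with coordinate ring $S(X)$. The quadrics containing this variety form a nonzero proper submodule, which is admissible by Lemma \ref{l linear}.

Conversely, let $J$ be admissible, nonzero, and proper. By Lemma \ref{l linear}, the ring $R=S(X)/(J)$ has regularity $1$. If $R$ had finite length, this would force $R_2=0$, which is false. So $Z=\operatorname{Proj}R$ is nonempty, of some codimension $c\ge1$. Cutting by $\dim Z$ general hyperplanes gives a finite scheme $\Gamma\subseteq\PP^c$ of length $\deg Z$ whose ideal sheaf is again $2$-regular. Then $H^1(\mathcal I_\Gamma(1))=0$, so $\deg Z\le c+1$.

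Let $Z_0$ be an irreducible component of $Z$ of codimension $c$, with its reduced structure. It is $G$-stable because $G$ is connected, and it lies in no hyperplane because $X$ is irreducible. So $Z_0$ has minimal degree. Its vertex is a proper $G$-stable linear space and is therefore empty. If $Z_0$ is a quadric or a Veronese surface, we are in case (a) or (c).

Otherwise $Z_0$ is a smooth scroll $S(a_1,\dots,a_k)$, and $G$ preserves its ruling. If the $a_i$ were not all equal, the sections of the ruling of least degree would span a proper $G$-stable linear space. So all $a_i$ equal some $a$, and $Z_0$ is $\PP^1\times\PP^{k-1}$ embedded by $\mathcal O(a,1)$. The identity component of its automorphism group is $PGL_2\times PGL_k$, which gives (b).
\end{proof}

\begin{corollary}
Suppose that $G=GL(V)\times GL(W)$ and $X=V\tsr W$ with $\dim V,\dim W\ge3$. Alternatively, suppose that $G=GL(V)$ and $X=S_\pi V$, where $|\pi|\ge2$, $\dim V\ge4$, and $\pi$ has fewer than $\frac12\dim V$ rows. Let $(Y_t)$ be a filtration of $X\tsr X$ by $G$-submodules with isotypic quotients. Then for all large $r$, no descent basis of $X^{\tsr r}$ contains bases of all the spaces $Y_t\tsr X^{\tsr r-2}$.
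\end{corollary}

\begin{proof}
In these cases $X$ is not self-dual for the derived group of $G$, the group $G$ has no quotient $PGL_2$, and (c) does not hold. So $S^2X$ has no nonzero proper admissible submodule. On the other hand, $S^2X$ is reducible and its Cartan component has multiplicity one, so it is not isotypic. Hence some $Y_t$ has nonzero proper image $J$ in $S^2X$. A basis as in the statement contains a basis of
\[
(Y_t+\Lambda^2X)\tsr X^{\tsr r-2}=(\Lambda^2X\oplus J)\tsr X^{\tsr r-2}.
\]
This is impossible for some $r$, and a failure of distributivity persists after tensoring with further copies of $X$.
\end{proof}

\begin{remark}
Case (b) with $a=1$ is the Kronecker problem with one two-row shape, and with $\dim W=1$ it is plethysm for $GL_2$. These are the cases in which Lauda and Panova \cite{LP} and Pak, Panova, and Swanson \cite{PPS} recently obtained positive rules. Theorem \ref{t minimal degree} does not prove that such rules exist, and it would be interesting to have a direct explanation of this agreement.
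\end{remark}

\end{document}
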